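\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\F{\mathcal{F}}
\def\M{\mathbf{M}}
\newcommand{\equi}{\mathop{\sim}\limits}

\begin{document}

\title[The maximum of a branching stable process]{A short proof of the tail asymptotics for the maximum of a branching stable process with positive jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Profeta's theorem on the all-time maximum of a critical or subcritical branching stable process with positive jumps. A concavity inequality reduces the problem to a small-time estimate for one particle. The argument is the same for every index of stability and for both branching regimes.
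\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Introduction}
We study a system of independent particles on the real line, descending from one ancestor placed at $0$ at time $0$, and governed by two rules.

\begin{enumerate}
\item During its life, a particle follows a strictly $\alpha$-stable L\'evy process $L$, where $\alpha\in(0,2)$. We assume that $L$ has positive jumps, so that its L\'evy measure $\Pi$ satisfies
$$\Pi([x,+\infty))=\kappa\, x^{-\alpha},\qquad x>0,$$
for some $\kappa>0$. See \cite[Chapter VIII]{Ber} for background.
\item After a standard exponential time, the particle is replaced, at its current position, by $n$ children with probability $p_n$. We assume that $p_1\neq1$ and that $m=\sum_{n\geq0}np_n\leq 1$.
\end{enumerate}

\noindent
Almost surely, only finitely many particles are ever born. Let $\M$ be the supremum of all the positions that they occupy, and set
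$$u(x)=\Pb(\M\geq x).$$

\begin{theorem}\label{theo:1}
As $x\to+\infty$, we have $\Pb(L_1\geq x)\sim\kappa x^{-\alpha}$, and the following holds.
\begin{enumerate}[$i)$]
\item If $m<1$, then
$$\Pb(\M\geq x)\equi_{x\to+\infty}\frac{\kappa}{1-m}\,x^{-\alpha}.$$
\item If $m=1$ and $\sigma^2=\sum_{n\geq2}n(n-1)p_n$ is finite, then
$$\Pb(\M\geq x)\equi_{x\to+\infty}\sqrt{\frac{2\kappa}{\sigma^2}}\;x^{-\alpha/2}.$$
\end{enumerate}
\end{theorem}

The first assertion is classical. It identifies $\kappa$ with the constant $\kappa_{\alpha,\beta}$ of Profeta \cite{Pro1}, who proved Points $i)$ and $ii)$ for offspring laws with a finite third moment. The symmetric case with critical binary branching is due to Lalley \& Shao \cite{LaSh}, who used a Feynman--Kac representation of $u$. The proof in \cite{Pro1} goes through Laplace transforms and Karamata's Tauberian theorem. It separates $\alpha\leq1$ from $\alpha>1$, and in the latter case it needs an a priori bound based on Kolmogorov's survival estimate. Hou, Jiang, Ren \& Song \cite{HJRS} adapted that method to obtain Theorem \ref{theo:1} as stated here. Critical offspring laws with stable tails are treated in \cite{HJRS} and \cite{Pro2}.

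We shall compare $\M$ with the largest jump made in the population. This idea is that of Maillard \cite{Mai}, who carried it out for tree-indexed random walks and noted that it recovers the result of \cite{LaSh}. He conditions on the tree, and combines joint estimates on its height and size with an exponential bound for truncated sums. Our contribution is to make the comparison directly in the equation satisfied by $u$, where it follows from concavity. We then need no estimate on the tree, no a priori bound on $u$ and no Tauberian theorem.

\subsection{An integral equation for $u$}
Let $S_t=\sup_{s\leq t}L_s$. For $x>0$, consider the passage time over $x$, the time of the first jump of size at least $x$, and their minimum:
$$\tau_x=\inf\{t\geq0:\ S_t\geq x\},\qquad \zeta_x=\inf\{t>0:\ L_t-L_{t-}\geq x\},\qquad \theta_x=\tau_x\wedge\zeta_x.$$
Then $\{\tau_x\leq t\}=\{S_t\geq x\}$, the time $\zeta_x$ is exponential with parameter $\kappa x^{-\alpha}$, and $0<\theta_x<+\infty$ a.s. The offspring law enters through the function
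$$F(s)=1-\sum_{n\geq0}p_n(1-s)^n,\qquad s\in[0,1],$$
which takes values in $[0,1]$, is non-decreasing and concave, and vanishes at $0$. We denote by $\e$ a standard exponential variable independent of $L$. As in \cite{Pro1}, we begin by decomposing at the death of the ancestor.

\begin{lemma}\label{lem:u}
For every $x>0$,
\begin{equation}\label{eq:u}
u(x)=\E\left[1_{\{\tau_x\leq\e\}}+1_{\{\tau_x>\e\}}F(u(x-L_\e))\right].
\end{equation}
\end{lemma}

\begin{proof}
Given the ancestor's lifetime $\e$, its path $L$ and its number $n$ of children, the event $\{\M<x\}$ has probability $1_{\{S_\e<x\}}(1-u(x-L_\e))^n$. Take expectations.
\end{proof}

If $\tau_x$ is replaced by $\zeta_x$ in (\ref{eq:u}), the position of the particle no longer matters, and we are led to an equation for a number $v\in[0,1]$:
\begin{equation}\label{eq:v}
v=\E\left[1_{\{\zeta_x\leq\e\}}+1_{\{\zeta_x>\e\}}F(v)\right].
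\end{equation}
Since $\Pb(\zeta_x>\e)=1/(1+\kappa x^{-\alpha})$, this is equivalent to
\begin{equation}\label{eq:G}
G(v)=\kappa x^{-\alpha}(1-v),
\end{equation}
where
$$G(s)=s-F(s)=(1-m)s+\sum_{n\geq2}p_n\left((1-s)^n-1+ns\right).$$
The function $G$ is continuous and convex, with $G(0)=0$. It is strictly increasing, because either $m<1$ or $p_n>0$ for some $n\geq2$. Hence (\ref{eq:G}) has a unique solution $v=v(x)$, which lies in $(0,1)$, and
\begin{equation}\label{eq:asympv}
v(x)\xrightarrow[x\to+\infty]{}0,\qquad\qquad G(v(x))\equi_{x\to+\infty}\kappa x^{-\alpha}.
\end{equation}

\begin{remark}
The argument of Lemma \ref{lem:u} shows that $v(x)$ is the probability that some particle makes a jump of size at least $x$. We shall not use this interpretation.
\end{remark}

Section \ref{sec:2} proves that $u(x)\sim v(x)$. We first check that $\tau_1$ and $\zeta_1$ rarely differ in small time, then subtract (\ref{eq:v}) from (\ref{eq:u}), and conclude by scaling.

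\section{Comparison with the largest jump}\label{sec:2}

\subsection{Preliminary lemma}
The next lemma is a form of the classical principle of one big jump (compare \cite[Proposition VIII.4]{Ber}). We prove it by the usual truncation.

\begin{lemma}\label{lem:jump}
As $t\downarrow0$,
$$\Pb(\theta_1\leq t,\ \tau_1\neq\zeta_1)=o(t)\qquad\text{and}\qquad\Pb(L_t\geq1)=\kappa t+o(t).$$
\end{lemma}

\begin{proof}
Fix $0<\delta<\varepsilon<1/2$. Call a jump \emph{large} if its absolute value exceeds $\delta$, and let $Y$ be the process $L$ with its large jumps removed. By the L\'evy--It\^o decomposition, there is a constant $b$ such that $Y_s-bs$ is a centered martingale with variance $s\int_{-\delta}^{\delta}z^2\,\Pi(dz)$. Let $B_t$ be the union of the three events:
\begin{enumerate}[(a)]
\item $\sup_{s\leq t}|Y_s|\geq\varepsilon$;
\item $L$ has a jump with size in $[1-\varepsilon,1+\varepsilon]$ during $[0,t]$;
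\item $L$ has at least two large jumps during $[0,t]$.
\end{enumerate}
The last one has probability $O(t^2)$. Applying Doob's inequality to the first one when $|b|t\leq\varepsilon/2$, we get
\begin{equation}\label{eq:B}
\limsup_{t\downarrow0}\frac{\Pb(B_t)}{t}\leq\frac{4}{\varepsilon^2}\int_{-\delta}^{\delta}z^2\,\Pi(dz)+\Pi([1-\varepsilon,1+\varepsilon]).
\end{equation}
Suppose that $B_t$ does not occur. If $\zeta_1>t$, the large jump in $[0,t]$, if there is one, is less than $1-\varepsilon$, so $S_t<1$. If $\zeta_1\leq t$, the only large jump in $[0,t]$ occurs at $\zeta_1$ and exceeds $1+\varepsilon$. Then $L<\varepsilon$ on $[0,\zeta_1)$ and $L>1$ on $[\zeta_1,t]$, so $\tau_1=\zeta_1$.

Therefore $B_t$ contains both $\{\theta_1\leq t,\ \tau_1\neq\zeta_1\}$ and the symmetric difference of $\{L_t\geq1\}$ and $\{\zeta_1\leq t\}$. These two events do not depend on $\delta$ or $\varepsilon$. Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$ in (\ref{eq:B}) shows that both have probability $o(t)$. Finally, $\Pb(\zeta_1\leq t)=\kappa t+o(t)$.
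\end{proof}

\subsection{Analysis of Equation (\ref{eq:u})}

\begin{lemma}\label{lem:comp}
Let $x>0$, $v=v(x)$ and $\lambda=G(v)/v$. Then
$$|u(x)-v|\leq\E\left[e^{-\lambda\theta_x}1_{\{\tau_x\neq\zeta_x\}}\right].$$
\end{lemma}

\begin{proof}
We drop the index $x$ from the three random times, and put $\rho=F(v)/v=1-\lambda\in[0,1)$. Since $F$ is non-decreasing and concave, the slope of its chord between $v$ and any $s\neq v$ is non-negative and is largest for $s=0$. Thus
\begin{equation}\label{eq:chord}
|F(s)-F(v)|\leq\rho\,|s-v|\qquad\text{for all }s\in[0,1].
\end{equation}

Let $T_0=0$, and let $T_1<T_2<\cdots$ be the points of a Poisson process of rate $1$ independent of $L$. Set $U_n=u(x-L_{T_n})$, and let $\F_n$ be generated by $T_1,\dots,T_n$ and the path of $L$ up to $T_n$. On $\{\theta>T_n\}$ we have $x-L_{T_n}>0$. On this event, Equation (\ref{eq:u}) at the point $x-L_{T_n}$, Equation (\ref{eq:v}) and the Markov property at $T_n$ give
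\begin{align*}
U_n&=\E\left[1_{\{\tau\leq T_{n+1}\}}+1_{\{\tau>T_{n+1}\}}F(U_{n+1})\,\middle|\,\F_n\right],\\
v&=\E\left[1_{\{\zeta\leq T_{n+1}\}}+1_{\{\zeta>T_{n+1}\}}F(v)\,\middle|\,\F_n\right].
\end{align*}
The two variables inside the expectations lie in $[0,1]$. If $\theta\leq T_{n+1}$, they are equal unless $\tau\neq\zeta$. If $\theta>T_{n+1}$, they differ by at most $\rho|U_{n+1}-v|$, by (\ref{eq:chord}). The numbers $a_n=\E\left[|U_n-v|1_{\{\theta>T_n\}}\right]$ therefore satisfy
$$a_n\leq\Pb(T_n<\theta\leq T_{n+1},\ \tau\neq\zeta)+\rho\,a_{n+1}.$$
We iterate this inequality, noting that $\rho^na_n\leq\rho^n\to0$. Given $L$, the event $\{T_n<\theta\leq T_{n+1}\}$ has probability $e^{-\theta}\theta^n/n!$, so
\[
|u(x)-v|=a_0\leq\sum_{n\geq0}\rho^n\,\E\left[e^{-\theta}\frac{\theta^n}{n!}1_{\{\tau\neq\zeta\}}\right]=\E\left[e^{-(1-\rho)\theta}1_{\{\tau\neq\zeta\}}\right].\qedhere
\]
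\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}
The process $(x^{-1}L_{x^\alpha t})_{t\geq0}$ has the law of $L$. In particular $\Pb(L_1\geq x)=\Pb(L_{x^{-\alpha}}\geq1)\sim\kappa x^{-\alpha}$ by Lemma \ref{lem:jump}, which is the first assertion.

For the same reason, $(\tau_x,\zeta_x)$ has the law of $(x^\alpha\tau_1,x^\alpha\zeta_1)$. With $\lambda$ as in Lemma \ref{lem:comp}, set $q=\lambda x^\alpha$. By (\ref{eq:G}) and (\ref{eq:asympv}),
$$q=\kappa\,\frac{1-v(x)}{v(x)}\equi_{x\to+\infty}\frac{\kappa}{v(x)}\longrightarrow+\infty.$$
The function $\phi(t)=\Pb(\theta_1\leq t,\ \tau_1\neq\zeta_1)$ is $o(t)$ at $0$ by Lemma \ref{lem:jump}, so $\phi(t)/t$ is bounded on $(0,+\infty)$. Lemma \ref{lem:comp} and dominated convergence now yield
$$q\,|u(x)-v(x)|\leq q\,\E\left[e^{-q\theta_1}1_{\{\tau_1\neq\zeta_1\}}\right]=\int_0^{+\infty}e^{-s}\,q\,\phi(s/q)\,ds\xrightarrow[x\to+\infty]{}0.$$
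This means that
\begin{equation}\label{eq:uv}
u(x)\equi_{x\to+\infty}v(x).
\end{equation}
As $s\downarrow0$, Taylor's formula gives $G(s)\sim(1-m)s$ in case $i)$, and $G(s)\sim\sigma^2s^2/2$ in case $ii)$. Inserting these into (\ref{eq:asympv}) and using (\ref{eq:uv}) proves both points. \qed

\begin{remark}
The proof of (\ref{eq:uv}) assumed nothing on the offspring law beyond $m\leq1$ and $p_1\neq1$. The inverse $G^{-1}$ is increasing and concave and vanishes at $0$, so (\ref{eq:G}) gives $(1-v)\,G^{-1}(\kappa x^{-\alpha})\leq v\leq G^{-1}(\kappa x^{-\alpha})$ for large $x$. Hence, for every such law,
$$\Pb(\M\geq x)\equi_{x\to+\infty}G^{-1}(\kappa x^{-\alpha}).$$
When $G(s)\sim cs^\gamma$ at $0$ with $\gamma\in(1,2)$, this is the equivalent $(\kappa/c)^{1/\gamma}x^{-\alpha/\gamma}$ found in \cite{HJRS,Pro2}.
\end{remark}

\end{document}
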